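\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{braket}
\usepackage{dsfont}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}

\begin{document}

\title{Optimal Post-Selection of Greenberger-Horne-Zeilinger States Using Multiport Splitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent photons interfering in a symmetric multiport splitter can be post-selected into a Greenberger-Horne-Zeilinger (GHZ) state. The known $N$-photon schemes use $N$ prescribed output ports, and the standard method based on polarizing beam splitters succeeds with probability $2^{1-N}$.
Here, we show that a single symmetric splitter with $M$ ports generates an exact GHZ state on some $N$ of its ports with probability $2^{1-N/2}[1-O(N^2/M)]$ for every even $N$. Odd $N$ requires one more photon.
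We prove that $2^{1-N/2}$ is optimal among all passive linear networks fed with $N$ single photons.
We also prove that no such network exceeds $2\times0.5392^N$ if the $N$ ports are prescribed. The large splitter therefore outperforms every prescribed-port scheme by an exponential factor, while the standard method is optimal within its class up to a factor $1.08^N$.
Both bounds follow from inequalities for products of permanents and extend to imperfect GHZ states.
\end{abstract}

\maketitle

\section{Introduction}

Greenberger-Horne-Zeilinger (GHZ) states provide the correlations needed for secret sharing, conference key agreement, and multiparty tests of local realism~\cite{Hillery1999,Murta2020,Pan2000}. A simple way to obtain them from $N$ independent photons is to let the photons interfere and to keep only $N$-fold coincidences. The main figure of merit of such a scheme is its success probability.

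The standard method uses a chain of polarizing beam splitters (PBSs) and succeeds with probability $2^{1-N}$~\cite{Sagi2003}. Symmetric multiport splitters (SMSs) are more flexible, since one device generates different entangled states depending on the input~\cite{Lim2005,Kumar2023}. Bhatti and Barz gave input states for which an $N$-port SMS post-selects GHZ states, for odd and for even $N$~\cite{Bhatti2023}. They computed the success probabilities numerically up to $N=12$, found none above $2^{1-N}$, and estimated the scaling heuristically. Later work used SMSs to herald high-dimensional GHZ states~\cite{Bhatti2024}, to post-select Dicke states~\cite{Bhatti2026}, and to obtain superpositions of GHZ-basis states from structured photons~\cite{Dong2026}.

Less is known about what is possible in principle. There are bounds on individual Fock-state transitions~\cite{Yung2016}, as well as no-go theorems and bounds for heralded state generation~\cite{Stanisic2017,Singh2026}. To our knowledge, the optimal probability for post-selecting a GHZ state from $N$ single photons has not been determined.

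In this paper, we distinguish two tasks. In the first, the $N$ output ports are prescribed, as in Refs.~\cite{Sagi2003,Bhatti2023}. In the second, the network has $M\geq N$ output ports, and a GHZ state on any $N$ of them counts as a success. The second task arises when any $N$ users of a larger network may share the state, as in random-party entanglement distillation~\cite{Fortescue2007}, or when all photons are analyzed in one laboratory. We obtain three results.

First, for even $N$, an $M$-port SMS generates an exact GHZ state with probability
\begin{align}
P\geq 2^{1-N/2}\left(1-\frac{N(2N-3)}{2M}\right),
\label{eq:main1}
\end{align}
where $M$ is any multiple of $N/2$. Second, every passive linear network fed with $N$ single photons obeys
\begin{align}
P\,(2F-1)\leq 2^{1-N/2},
\label{eq:main2}
\end{align}
where $F$ is the mean GHZ fidelity of the accepted events. Hence the SMS is optimal as $M\to\infty$. Third, for prescribed ports every such network obeys
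\begin{align}
P\,(2F-1)\leq 2\left(\frac{337}{625}\right)^{N}=2\times0.5392^N .
\label{eq:main3}
\end{align}
The gain in Eq.~(\ref{eq:main1}) thus requires accepting many sets of ports. For prescribed ports, we do not improve on $2^{1-N}$, and Eq.~(\ref{eq:main3}) limits any possible improvement.

We introduce the setting in Sec.~\ref{sec:setting} and derive Eq.~(\ref{eq:main1}) in Sec.~\ref{sec:scheme}. The two upper bounds are proven in Sec.~\ref{sec:bounds}. Section~\ref{sec:comparison} compares the methods, and Sec.~\ref{sec:conclusion} concludes.

\section{Symmetric Multiport Splitters}
\label{sec:setting}

Each photon carries a qubit with orthogonal internal states $\ket{\mu}$ and $\ket{\eta}$. We label the ports by $0,\ldots,M-1$ and write $\omega_n=e^{2\pi i/n}$. The SMS maps input to output creation operators as
\begin{align}
a_{s,k}^\dagger\rightarrow\frac{1}{\sqrt M}\sum_{l=0}^{M-1}\omega_M^{kl}\,b_{s,l}^\dagger,\qquad s=\mu,\eta .
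\label{eq:dft}
\end{align}

A \emph{pattern} $S$ is a set of $N$ distinct output ports that contain one photon each. It occurs with probability $P_S$ and defines a conditional $N$-qubit state $\rho_S$. As usual in post-selection, the pattern is learned when the photons are measured. Let $F_S$ be the fidelity of $\rho_S$ with
\begin{align}
\ket{\text{GHZ}_\phi}=\frac{1}{\sqrt2}\left(\ket{\mu}^{\otimes N}+e^{i\phi}\ket{\eta}^{\otimes N}\right),
\end{align}
maximized over $\phi$. A scheme specifies which patterns are accepted. Its success probability and mean fidelity are
\begin{align}
P=\sum_{S}P_S,\qquad F=\frac1P\sum_S P_SF_S,
\label{eq:PF}
\end{align}
with both sums running over the accepted patterns. The basis $\{\ket\mu,\ket\eta\}$ may differ from port to port, but it is fixed before the experiment. Only the phase $\phi$ may depend on the pattern. A prescribed-port scheme accepts a single pattern.

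\section{N-Photon GHZ State Generation}
\label{sec:scheme}

\subsection{Symmetric M-port Splitters (even N)}

Let $N=2m$ and $M=mK$ with an integer $K$. We take the even-$N$ input state of Ref.~\cite{Bhatti2023} and spread it over the larger splitter. For $\kappa=0,\ldots,m-1$, port $\kappa K$ receives two photons in the orthogonal states $(\ket\mu\pm\omega_N^\kappa\ket\eta)/\sqrt2$. Since $\omega_N^2=\omega_m$, the input is
\begin{align}
\ket{\Psi_{\text{in}}}=\frac{1}{2^m}\prod_{\kappa=0}^{m-1}\left[(a^\dagger_{\mu,\kappa K})^2-\omega_m^\kappa(a^\dagger_{\eta,\kappa K})^2\right]\ket0 .
\end{align}
For $K=2$ this is the setup of Ref.~\cite{Bhatti2023}. Equation~(\ref{eq:dft}) gives
\begin{align}
\ket{\Psi_{\text{out}}}&=\frac{1}{2^m}\prod_{\kappa=0}^{m-1}\left[(c^\dagger_{\mu,\kappa})^2-\omega_m^\kappa(c^\dagger_{\eta,\kappa})^2\right]\ket0 ,
\label{eq:out}\\
c^\dagger_{s,\kappa}&=\frac1{\sqrt M}\sum_{l=0}^{M-1}\omega_m^{\kappa l}\,b^\dagger_{s,l},
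\end{align}
where the $c^\dagger_{s,\kappa}$ create orthonormal modes and depend on $\kappa$ only modulo $m$.

We now use the symmetry argument behind the zero transmission law~\cite{Tichy2010,Dittel2018}. Consider the phase shifts
\begin{align}
b^\dagger_{\mu,l}\to\omega_m^{l}\,b^\dagger_{\mu,l},\qquad
b^\dagger_{\eta,l}\to\omega_N\,\omega_m^{l}\,b^\dagger_{\eta,l}.
\end{align}
They map $c^\dagger_{\mu,\kappa}$ to $c^\dagger_{\mu,\kappa+1}$ and $c^\dagger_{\eta,\kappa}$ to $\omega_Nc^\dagger_{\eta,\kappa+1}$. The factors in Eq.~(\ref{eq:out}) are permuted cyclically, so $\ket{\Psi_{\text{out}}}$ is invariant. A Fock state with photons in the ports $l_1,\ldots,l_N$, of which $N_\eta$ are in $\ket\eta$, acquires the phase $\omega_N^{2L+N_\eta}$, with $L=\sum_il_i$. It can therefore appear in the output only if
\begin{align}
2L+N_\eta=0\ \text{mod}(N).
\label{eq:ztl}
\end{align}

We accept all patterns with $L=0\ \text{mod}(m)$. By Eq.~(\ref{eq:ztl}), an output term satisfies this condition if and only if $N_\eta=0$ or $N_\eta=N$. These two components can be read off from Eq.~(\ref{eq:out}). Using $\prod_\kappa(-\omega_m^\kappa)=-1$, their sum is
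\begin{align}
2^{-m/2}\left(\ket\Theta_\mu-\ket\Theta_\eta\right),\quad
\ket\Theta_s=\prod_{\kappa=0}^{m-1}\frac{(c^\dagger_{s,\kappa})^2}{\sqrt2}\ket0 .
\label{eq:theta}
\end{align}
Both components have the same normalized spatial state $\ket\Theta$. Hence every accepted pattern that occurs carries exactly the state $(\ket\mu^{\otimes N}-\ket\eta^{\otimes N})/\sqrt2$, and no correction is needed. The success probability is
\begin{align}
P=2^{1-N/2}\,Q,
\label{eq:PQ}
\end{align}
where $Q$ is the probability that the photons in $\ket\Theta$ occupy $N$ distinct ports.

\subsection{Success Probability}

Each individual $P_S$ is given by a permanent, but their sum can be bounded without evaluating any of them. We drop the internal label, group the ports according to their residue $r$ modulo $m$, and define
\begin{align}
d_r^\dagger=\frac1{\sqrt K}\sum_{l=r\,\text{mod}(m)}b_l^\dagger,\qquad
c_\kappa^\dagger=\frac1{\sqrt m}\sum_{r=0}^{m-1}\omega_m^{\kappa r}d_r^\dagger .
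\label{eq:d}
\end{align}
The state $\ket\Theta$ occupies only the modes $d_r$, and the distribution of their photon numbers $n_r$ does not depend on $K$. Given these numbers, the photons of each mode $d_r$ are distributed independently and uniformly over its $K$ ports. Therefore,
\begin{align}
Q=\E\prod_{r=0}^{m-1}q_{n_r},\qquad q_n=\prod_{j=0}^{n-1}\left(1-\frac jK\right),
\label{eq:Q}
\end{align}
where $\E$ denotes the expectation value.

Let $(n)_j=n(n-1)\cdots(n-j+1)$. We expand $d_r=m^{-1/2}\sum_\kappa\omega_m^{\kappa r}c_\kappa$ and note that different ways of removing $j$ photons from the modes $c_\kappa$ give orthogonal states. This yields
\begin{align}
\E\,(n_r)_j=\|d_r^j\ket\Theta\|^2
=\frac1{m^j}\sum_{|\nu|=j}\left(\frac{j!}{\nu!}\right)^{2}\prod_\kappa(2)_{\nu_\kappa},
\label{eq:moments}
\end{align}
where $\nu=(\nu_0,\ldots,\nu_{m-1})$ is a multi-index. For $j=2$ the sum equals $2m+8m(m-1)$, so that
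\begin{align}
\E\sum_r\binom{n_r}{2}=4m-3=2N-3 .
\label{eq:pairs}
\end{align}
Two photons of the same mode $d_r$ share a port with probability $1/K$. The union bound gives $Q\geq1-(2N-3)/K$, which together with Eq.~(\ref{eq:PQ}) proves Eq.~(\ref{eq:main1}).

In particular, $M=2N^2$ ports give $P>2^{-N/2}$. A quadratic number of ports is familiar from the bosonic birthday bound~\cite{Aaronson2011}. In Appendix~\ref{app:ports} we show that $M=O(N\log N)$ already suffices for $P=2^{-N/2-o(N)}$.

\subsection{Odd N and Fixed Parties}

For odd $N$, we run the scheme with $N+1$ photons and measure one of them in the basis $(\ket\mu\pm\ket\eta)/\sqrt2$. Either outcome leaves an $N$-photon GHZ state with a known sign. The success probability approaches $2^{(1-N)/2}$ for $M\gg N^2$.

The scheme can also serve $N$ fixed parties if each of them holds several ports. For even $N$, choose $K=N$ and give each party $m$ consecutive ports, i.e., one port of every residue. Whatever the $n_r$ are, the photons of $\ket\Theta$ then reach the parties independently and uniformly. The probability of a GHZ state with one photon per party is exactly
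\begin{align}
P_{\text{parties}}=\frac{N!}{2^{N/2-1}N^N}.
\end{align}
This expression was proposed in Ref.~\cite{Bhatti2023} as a rough estimate for the $N$-port splitter. It becomes exact for a splitter with $N^2/2$ ports.

\section{Upper Bounds for Arbitrary Networks}
\label{sec:bounds}

We now consider any passive linear network fed with $N$ single photons in mutually orthogonal modes. The network may act on the internal states and may contain any number of vacuum modes. Losses are described by additional output modes. Photon $k$ is mapped to $\sum_jV_{kj}b_j^\dagger$, where $j$ runs over all output modes and the rows of $V$ are orthonormal.

Let $A$ and $B$ consist of the columns of $V$ that belong to the $\mu$ modes and the $\eta$ modes, respectively, of the ports in use. Then
\begin{align}
AA^\dagger+BB^\dagger\leq\id .
\label{eq:constraint}
\end{align}

Let $x_S$ and $y_S$ be the populations of $\ket\mu^{\otimes N}$ and $\ket\eta^{\otimes N}$ in $\rho_S$. The coherence between these states is at most $\sqrt{x_Sy_S}$ in modulus, and $x_S+y_S\leq1$. Hence $2F_S-1\leq2\sqrt{x_Sy_S}$. The Cauchy-Schwarz inequality then gives
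\begin{align}
P(2F-1)\leq2\sqrt{P_\mu P_\eta},
\label{eq:fid}
\end{align}
with $P_\mu=\sum_SP_Sx_S$ and $P_\eta=\sum_SP_Sy_S$. It remains to bound the product $P_\mu P_\eta$.

\subsection{Gaussian Estimate for Permanents}

For a positive semidefinite $N\times N$ matrix $H$, let $u\sim\mathcal{CN}(0,H)$ be the centered, circularly symmetric complex Gaussian vector with covariance $H$. Wick's formula states that
\begin{align}
\per H=\E\prod_{k=1}^N|u_k|^2 .
\label{eq:wick}
\end{align}
Moreover, $0\leq H\leq H'$ implies $\per H\leq\per H'$ (see Ref.~\cite{Anari2017} for both facts). We need two further published results.

(i) The Brascamp-Lieb inequality in the form of Chen, Dafnis, and Paouris~\cite[Theorem~1(i)]{Chen2015}. Let $X_1,\ldots,X_N$ be jointly Gaussian, centered, real vectors with block covariance matrix $T=(T_{kl})$. If $T\leq\text{diag}(p_1T_{11},\ldots,p_NT_{NN})$, then all measurable $f_k\geq0$ satisfy
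\begin{align}
\E\prod_kf_k(X_k)\leq\prod_k\left(\E f_k(X_k)^{p_k}\right)^{1/p_k}.
\end{align}

(ii) If $\varphi$ is an integrable log-concave function on $\mathbb R$, then $G(p)=\ln(p\int\varphi^p)$ is concave for $p>0$~\cite[Theorem~2.9]{Fradelizi2016}.

Let $0\leq H\leq\id$ have positive diagonal entries, and let $f$ be a log-concave function on $[0,\infty)$ of at most polynomial growth. We apply (i) to $X_k=(\text{Re}\,u_k,\text{Im}\,u_k)$ with $p_k=1/H_{kk}$. The hypothesis holds because $T\leq\id/2$ and $p_kT_{kk}=\id/2$. Since $|u_k|^2$ is distributed as $H_{kk}\xi$, with $\xi$ exponential of mean one, we obtain
\begin{align}
\E\prod_kf(|u_k|^2)&\leq\exp\sum_kg(H_{kk}),
\label{eq:BL}\\
g(h)&=h\ln\E\left[f(h\xi)^{1/h}\right].
\label{eq:g}
\end{align}
The substitution $\rho=h\xi$ shows that
\begin{align}
g(h)=h\,G(1/h)\quad\text{for}\quad\varphi(\rho)=f(\rho)e^{-\rho},
\label{eq:persp}
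\end{align}
where $\varphi=0$ for $\rho<0$. By (ii), $g''(h)=G''(1/h)/h^3\leq0$. Thus $g$ is concave.

The inequalities derived from Eq.~(\ref{eq:BL}) below are continuous in $H$. They therefore also hold if some diagonal entries vanish.

\subsection{Arbitrary Output Ports}

The probability that all $N$ photons leave in $\mu$ modes is $\per H$, with $H=AA^\dagger$~\cite{Shchesnovich2016}. Hence $P_\mu\leq\per H$. In the same way, Eq.~(\ref{eq:constraint}) and monotonicity give $P_\eta\leq\per(BB^\dagger)\leq\per(\id-H)$.

We apply Eqs.~(\ref{eq:wick}) and (\ref{eq:BL}) with $f(\rho)=\rho$ to both $H$ and $\id-H$. Concavity implies $g(h)+g(1-h)\leq2g(1/2)$, and $e^{2g(1/2)}=\E(\xi/2)^2=1/2$. We arrive at
\begin{align}
\per(H)\,\per(\id-H)\leq2^{-N}\quad\text{for all }0\leq H\leq\id .
\label{eq:perH}
\end{align}
Inserting this into Eq.~(\ref{eq:fid}) proves Eq.~(\ref{eq:main2}).

Together with Eq.~(\ref{eq:main1}), this settles the task for even $N$: the supremum of the success probability for an exact GHZ state is $2^{1-N/2}$, and SMSs approach it. The proof did not use the number of modes per port. It therefore also covers photons with unobserved degrees of freedom that make them partially distinguishable.

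\subsection{Prescribed Output Ports}

Now let the $N$ ports be prescribed, with one $\mu$ mode and one $\eta$ mode each. Then $A$ and $B$ are $N\times N$ matrices, $P_\mu=|\per A|^2$, and $P_\eta=|\per B|^2$. We will show that Eq.~(\ref{eq:constraint}) implies
\begin{align}
|\per A\,\per B|\leq\left(\frac{1+\lambda^2}{2}\right)^N,\qquad\lambda=\frac{7}{25}.
\label{eq:perAB}
\end{align}
With Eq.~(\ref{eq:fid}), this is Eq.~(\ref{eq:main3}). The proof has three steps.

In the first step, we bound the permanent of a matrix $0\leq R\leq\id$ in terms of its eigenvalues. We split off a multiple of the identity and extract a determinant, two devices known from approximation algorithms for such permanents~\cite{Barvinok2020,Anari2026}. Define
\begin{align}
w=1-\lambda,\qquad\tau(s)=\frac{\max(s-\lambda,0)}{w},
\end{align}
and $D=\tau(R)$. Then $0\leq D\leq\id$ and $R\leq\lambda\id+wD$. Using monotonicity, expanding in principal submatrices, and applying Eq.~(\ref{eq:wick}) to each of them gives
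\begin{align}
\per R\leq\E\prod_k(\lambda+w|u_k|^2),\qquad u\sim\mathcal{CN}(0,D).
\end{align}
For $0<\beta<1$, the matrix $H=(1-\beta)D(\id-\beta D)^{-1}$ also satisfies $0\leq H\leq\id$. Let $v\sim\mathcal{CN}(0,H)$. Comparing the densities of $u$ and $v/\sqrt{1-\beta}$ in the eigenbasis of $D$, we find
\begin{align}
\E\prod_k(\lambda+w|u_k|^2)&=\frac{\E\prod_kf(|v_k|^2)}{\det(\id-\beta D)},\\
f(\rho)&=\left(\lambda+\frac{w\rho}{1-\beta}\right)e^{-\beta\rho/(1-\beta)} .
\end{align}
This $f$ is log-concave, and $f(\rho)e^{-\rho}=\varphi_0(\rho/(1-\beta))$ with $\varphi_0(\rho)=(\lambda+w\rho)e^{-\rho}$. Let $g_0$ denote the function of Eq.~(\ref{eq:g}) for $\lambda+w\rho$. Equation~(\ref{eq:persp}) shows that
\begin{align}
g(h)=g_0(h)+h\ln(1-\beta).
\end{align}
We choose $\beta=1-\exp[-g_0'(1/2)]$. Appendix~\ref{app:beta} shows that
\begin{align}
0.53<\beta<0.54 .
\label{eq:beta}
\end{align}
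With this choice, the concave function $g$ is stationary, and hence maximal, at $h=1/2$. Its maximum $\ln C$ is given by
\begin{align}
C^2=(1-\beta)\,\E\left(\lambda+\frac{w\xi}{2}\right)^2=(1-\beta)\frac{1+\lambda^2}{2}.
\label{eq:C}
\end{align}
Equation~(\ref{eq:BL}) now yields
\begin{align}
\per R\leq\frac{C^N}{\det[\id-\beta\tau(R)]}.
\label{eq:perR}
\end{align}

In the second step, we pass to a general matrix $A$ with singular values $s_i\leq1$. Its singular value decomposition gives $A=XY^\dagger$ with $XX^\dagger=\sqrt{AA^\dagger}$ and $YY^\dagger=\sqrt{A^\dagger A}$. The permanent of $XY^\dagger$ is the overlap of the two $N$-photon states created by the rows of $X$ and of $Y$. The Cauchy-Schwarz inequality therefore gives~\cite{Marcus1962}
\begin{align}
|\per A|^2\leq\per\sqrt{AA^\dagger}\;\per\sqrt{A^\dagger A}.
\end{align}
Both matrices on the right have the eigenvalues $s_i$, so Eq.~(\ref{eq:perR}) implies
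\begin{align}
|\per A|\leq\prod_{i=1}^N\frac{C}{1-\beta\tau(s_i)}.
\label{eq:perA}
\end{align}
The same bound holds for $B$, with singular values $t_i$.

In the third step, we combine the two bounds. We order the $s_i$ increasingly and the $t_i$ decreasingly. Then $BB^\dagger\leq\id-AA^\dagger$ implies $s_i^2+t_i^2\leq1$ for all $i$. In view of Eqs.~(\ref{eq:C}) and (\ref{eq:perA}), it suffices to show that
\begin{align}
[1-\beta\tau(s)][1-\beta\tau(t)]\geq1-\beta
\label{eq:scalar}
\end{align}
for $s,t\geq0$ with $s^2+t^2\leq1$.

If $s\leq\lambda$ or $t\leq\lambda$, one factor equals one and the other is at least $1-\beta$. Now let $s,t>\lambda$. The left side decreases with $t$, so we may assume $s^2+t^2=1$. With $\alpha=\lambda+w/\beta$ and $\sigma=s+t\leq\sqrt2$, it equals
\begin{align}
\frac{\beta^2}{w^2}\left(\alpha^2-\alpha\sigma+\frac{\sigma^2-1}{2}\right).
\end{align}
Equation~(\ref{eq:beta}) gives $\alpha>1.6>\sqrt2$. The expression thus decreases with $\sigma$ and is smallest at $s=t=1/\sqrt2$. With $\tau_0=\tau(1/\sqrt2)=0.59320\ldots$, Eq.~(\ref{eq:scalar}) at this point is equivalent to
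\begin{align}
\beta\geq\frac{2\tau_0-1}{\tau_0^2}=0.5297\ldots,
\end{align}
which holds by Eq.~(\ref{eq:beta}). This proves Eq.~(\ref{eq:perAB}).

\section{Comparison with other linear-optical methods}
\label{sec:comparison}

For even $N$ and large $M$, the SMS exceeds the PBS method by a factor approaching $2^{N/2}$. By Eq.~(\ref{eq:main3}), it also exceeds every scheme that generates exact GHZ states from $N$ single photons in prescribed ports, by a factor of at least $1.31^N$ in the same limit. This includes all schemes of Ref.~\cite{Bhatti2023}. The price is a larger splitter, more detectors, and no control over which $N$ ports receive the state.

The advantage appears already for small devices. For $N=4$ and $N=6$, Eqs.~(\ref{eq:theta}) and (\ref{eq:d}) give
\begin{align}
\ket\Theta&\propto(d_0^{\dagger2}-d_1^{\dagger2})^2\ket0,\\
\ket\Theta&\propto(d_0^{\dagger3}+d_1^{\dagger3}+d_2^{\dagger3}-3d_0^\dagger d_1^\dagger d_2^\dagger)^2\ket0,
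\end{align}
respectively. Expanding the squares and using Eqs.~(\ref{eq:PQ}) and (\ref{eq:Q}), we find
\begin{align}
P_{N=4}&=\frac{3q_4+q_2^2}{8},
\label{eq:P4}\\
P_{N=6}&=\frac{10q_6+12q_4+2q_3^2+3q_2^3}{108}.
\label{eq:P6}
\end{align}
Table~\ref{tab:comparison} lists some values. Ten ports suffice to beat the PBS method for four photons, and fifteen ports suffice for six photons.

\begin{table}[t]
\caption{Success probabilities for exact GHZ states. The values for $M>N$ follow from Eqs.~(\ref{eq:P4}) and (\ref{eq:P6}). The entry $1/288$ is Eq.~(\ref{eq:P6}) for $K=2$.}
\label{tab:comparison}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $N=4$ & $N=6$\\
\hline
\emph{Prescribed ports} & & \\
$N$-port SMS~\cite{Lim2005,Bhatti2023} & $1/8$ & $1/288$\\
PBS method~\cite{Sagi2003} & $1/8$ & $1/32$\\
Upper bound, Eq.~(\ref{eq:main3}) & $0.169$ & $0.049$\\
\hline
\emph{Arbitrary ports} & & \\
SMS, $M=5N/2$ & $0.152$ & $0.040$\\
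SMS, $M=2N^2$ & $0.360$ & $0.171$\\
SMS, $M\to\infty$, and upper bound & $1/2$ & $1/4$
\end{tabular}
\end{ruledtabular}
\end{table}

Earlier multiport schemes first concentrate all photons in one or two modes~\cite{Pryde2003,Hofmann2004}, from which they can be split again. Our scheme avoids this step and keeps both extreme components of the input in full, up to collisions. Equation~(\ref{eq:perH}) shows that no choice of $N$ single photons increases the product of their weights.

For prescribed ports, the optimal probability $P_{\text{opt}}$ of an exact GHZ state satisfies
\begin{align}
2\times0.5^N\leq P_{\text{opt}}\leq2\times0.5392^N .
\end{align}
No redesign of the network can thus gain more than a factor $1.0784^N$ over the PBS method. Tolerating a fixed fidelity $F>1/2$ changes either upper bound only by the constant factor $1/(2F-1)$.

\section{Conclusion}
\label{sec:conclusion}

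We have shown that one symmetric multiport splitter post-selects $N$-photon GHZ states with a probability approaching $2^{1-N/2}$ for even $N$, once coincidences in any $N$ ports are accepted. No passive network fed with $N$ single photons does better. We have also confined the optimum for prescribed ports to a narrow exponential range above the standard method.

Two questions remain open. The first is whether $2^{1-N}$ is exactly optimal for prescribed ports. This would follow if the base $337/625$ in Eq.~(\ref{eq:perAB}) could be replaced by $1/2$, which we have not proven. The second concerns resources outside our model, namely ancillary photons, multiphoton Fock inputs, and pattern-dependent changes of basis. Ancillary photons are known to help for Dicke states~\cite{Bhatti2026}, and it would be interesting to know whether they change the exponents found here. Schemes with entangled sources or with feed-forward and multiplexing~\cite{Bartolucci2021} are likewise not subject to our bounds.

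\appendix

\section{Splitters with Fewer Ports}
\label{app:ports}

We show that
\begin{align}
P\geq2^{-N/2}e^{-8N/K}\quad\text{for}\quad K\geq7\ln(3N).
\label{eq:few}
\end{align}
In Eq.~(\ref{eq:moments}), we bound one of the two factors $j!/\nu!$ by $j!$. The Vandermonde identity $\sum_\nu(j!/\nu!)\prod_\kappa(2)_{\nu_\kappa}=(N)_j$ then gives
\begin{align}
\E\binom{n_r}{j}\leq\frac{(N)_j}{m^j}\leq2^j .
\end{align}
It follows that $\E(4/3)^{n_r}\leq\sum_j(2/3)^j=3$. By Markov's inequality and the union bound, some $n_r$ exceeds $K/2$ with probability at most $3m(3/4)^{K/2}$. This is at most $1/2$ for $K\geq7\ln(3N)$.

If all $n_r\leq K/2$, the inequality $1-x\geq e^{-2x}$ for $0\leq x\leq1/2$ gives
\begin{align}
\prod_rq_{n_r}\geq\exp\left[-\frac2K\sum_r\binom{n_r}{2}\right].
\end{align}
Conditioned on this event, the sum has mean at most $4N$ by Eq.~(\ref{eq:pairs}). Jensen's inequality yields $Q\geq e^{-8N/K}/2$, which proves Eq.~(\ref{eq:few}). The choice $K=\lceil7\ln(3N)\rceil$ gives $M=O(N\log N)$ and $P=2^{-N/2-o(N)}$.

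\section{The Constant $\beta$}
\label{app:beta}

By Eq.~(\ref{eq:persp}), $g_0'(1/2)=G(2)-2G'(2)$ with $G(p)=\ln(p\int\varphi_0^p)$. We set
\begin{align}
z=\frac{2\lambda}{w}=\frac79,\qquad Z=z^2+2z+2=\frac{337}{81}.
\end{align}
Let $\langle\cdot\rangle$ be the average with the probability density $(\xi+z)^2e^{-\xi}/Z$ on $\xi\geq0$. Substituting $\rho=\xi/2$ gives
\begin{align}
G(2)&=2\ln\frac w2+\ln Z,\\
G'(2)&=\frac12+\ln\frac w2+\langle\ln(\xi+z)\rangle-\frac{\langle\xi\rangle}{2}.
\end{align}
Integration by parts yields
\begin{align}
\langle\xi\rangle&=1+\frac{2z+4}{Z},\\
\langle\ln(\xi+z)\rangle&=\ln z+\frac{z+3+2e^zE_1(z)}{Z},
\end{align}
where $E_1(z)=\int_z^\infty e^{-t}\,dt/t$. Therefore,
\begin{align}
g_0'(1/2)=\ln\frac{337}{49}-\frac{81}{337}\left[2+4e^zE_1(z)\right].
\end{align}
The power series in
\begin{align}
E_1(z)=-\gamma-\ln z+z-\frac{z^2}{4}+\frac{z^3}{18}-\frac{z^4}{96}+\cdots,
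\end{align}
with Euler's constant $\gamma$, alternates with decreasing terms. Truncating it after the third and the fourth order gives $0.3229<E_1(7/9)<0.3268$, and thus $0.700<e^zE_1(z)<0.712$. With $\ln(337/49)=1.92826\ldots$, we obtain $0.763<g_0'(1/2)<0.775$. Hence $0.533<\beta<0.540$, which proves Eq.~(\ref{eq:beta}).

\begin{thebibliography}{99}
\bibitem{Hillery1999} M. Hillery, V. Bu\v{z}ek, and A. Berthiaume, Quantum secret sharing, Phys. Rev. A \textbf{59}, 1829 (1999).
\bibitem{Murta2020} G. Murta, F. Grasselli, H. Kampermann, and D. Bru{\ss}, Quantum conference key agreement: A review, Adv. Quantum Technol. \textbf{3}, 2000025 (2020).
\bibitem{Pan2000} J.-W. Pan, D. Bouwmeester, M. Daniell, H. Weinfurter, and A. Zeilinger, Experimental test of quantum nonlocality in three-photon Greenberger-Horne-Zeilinger entanglement, Nature \textbf{403}, 515 (2000).
\bibitem{Sagi2003} Y. Sagi, Scheme for generating Greenberger-Horne-Zeilinger-type states of $n$ photons, Phys. Rev. A \textbf{68}, 042320 (2003).
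\bibitem{Lim2005} Y. L. Lim and A. Beige, Multiphoton entanglement through a Bell-multiport beam splitter, Phys. Rev. A \textbf{71}, 062311 (2005).
\bibitem{Kumar2023} S. Kumar, D. Bhatti, A. E. Jones, and S. Barz, Experimental entanglement generation using multiport beam splitters, New J. Phys. \textbf{25}, 063027 (2023).
\bibitem{Bhatti2023} D. Bhatti and S. Barz, Generating Greenberger-Horne-Zeilinger states using multiport splitters, arXiv:2302.00697.
\bibitem{Bhatti2024} D. Bhatti and S. Barz, Heralding higher-dimensional Bell and Greenberger-Horne-Zeilinger states using multiport splitters, arXiv:2408.08473.
\bibitem{Bhatti2026} D. Bhatti, W. J. Munro, and S. Chin, Linear optical schemes to postselect high-dimensional Dicke states, arXiv:2604.14516.
\bibitem{Dong2026} Y. Dong \emph{et al.}, Multiphoton entanglement via structured-photon interference, arXiv:2611.40598.
\bibitem{Yung2016} M.-H. Yung, X. Gao, and J. Huh, Universal bound on sampling bosons in linear optics, arXiv:1608.00383.
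\bibitem{Stanisic2017} S. Stanisic, N. Linden, A. Montanaro, and P. S. Turner, Generating entanglement with linear optics, arXiv:1702.05209.
\bibitem{Singh2026} D. Singh, R. J. Marshman, L. Villegas-Aguilar, J. Eisert, and N. Tischler, Rigorous no-go theorems for heralded linear-optical state generation tasks, arXiv:2602.09495.
\bibitem{Fortescue2007} B. Fortescue and H.-K. Lo, Random bipartite entanglement from W and W-like states, Phys. Rev. Lett. \textbf{98}, 260501 (2007).
\bibitem{Tichy2010} M. C. Tichy, M. Tiersch, F. de Melo, F. Mintert, and A. Buchleitner, Zero-transmission law for multiport beam splitters, Phys. Rev. Lett. \textbf{104}, 220405 (2010).
\bibitem{Dittel2018} C. Dittel \emph{et al.}, Totally destructive interference for permutation-symmetric many-particle states, Phys. Rev. A \textbf{97}, 062116 (2018).
\bibitem{Aaronson2011} S. Aaronson and A. Arkhipov, The computational complexity of linear optics, in \emph{Proceedings of STOC '11} (ACM, New York, 2011), pp.~333--342.
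\bibitem{Anari2017} N. Anari, L. Gurvits, S. Oveis Gharan, and A. Saberi, Simply exponential approximation of the permanent of positive semidefinite matrices, arXiv:1704.03486.
\bibitem{Chen2015} W.-K. Chen, N. Dafnis, and G. Paouris, Improved H\"older and reverse H\"older inequalities for Gaussian random vectors, Adv. Math. \textbf{280}, 643 (2015); arXiv:1306.2410.
\bibitem{Fradelizi2016} M. Fradelizi, M. Madiman, and L. Wang, Optimal concentration of information content for log-concave densities, arXiv:1508.04093.
\bibitem{Shchesnovich2016} V. S. Shchesnovich, Universality of generalized bunching and efficient assessment of boson sampling, Phys. Rev. Lett. \textbf{116}, 123601 (2016).
\bibitem{Barvinok2020} A. Barvinok, A remark on approximating permanents of positive definite matrices, arXiv:2005.06344.
\bibitem{Anari2026} N. Anari and F. Ebrahimnejad, Optimal $e^{(\gamma+o(1))n}$-approximation of the permanent of positive semidefinite matrices, arXiv:2605.21946.
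\bibitem{Marcus1962} M. Marcus and M. Newman, Inequalities for the permanent function, Ann. Math. \textbf{75}, 47 (1962).
\bibitem{Pryde2003} G. J. Pryde and A. G. White, Creation of maximally entangled photon-number states using optical fiber multiports, Phys. Rev. A \textbf{68}, 052315 (2003).
\bibitem{Hofmann2004} H. F. Hofmann, Generation of highly nonclassical $n$-photon polarization states by superbunching at a photon bottleneck, Phys. Rev. A \textbf{70}, 023812 (2004).
\bibitem{Bartolucci2021} S. Bartolucci \emph{et al.}, Creation of entangled photonic states using linear optics, arXiv:2106.13825.
\end{thebibliography}

\end{document}
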